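\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{A Factorization of Valiant's Matchgates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Xia proved that the nonsingular character matrices of $k$-bit
matchgates form a group, and that matchgates on one and two bits are
universal for matchcircuits. We derive both theorems from one explicit
factorization of a character matrix. The proof is a short calculation
with anticommuting variables and uses no matchgate identities. It works
over every field, covers singular gates and omittable nodes, and
simulates a $k$-bit gate by $O(k^2)$ small gates instead of $O(k^4)$.
\end{abstract}

\maketitle

\section{Introduction}

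Matchgates and matchcircuits were defined by Valiant \cite{val02}, who
used Pfaffians to simulate a class of quantum circuits in polynomial
time. A matchgate is a weighted graph, and what it computes is recorded
in its character matrix. Two basic questions about this model are whether
a nonsingular gate can be undone by another gate, and whether large gates
can do more than small ones.

Cai and Choudhary \cite{cc06} characterized the character matrices by
Grassmann--Pl\"ucker identities, also called matchgate identities, and
settled the first question for two bits. Li and Xia \cite{lx08} settled
both questions in general. Starting from that characterization, they
split off one bit at a time by four phases of row and column operations,
checking that no operation spoils the entries fixed earlier. Xia
\cite{xia16} later streamlined the method into a canonical form for
planar matchgates, which have no omittable nodes. This is the closest
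earlier work. It too relies on the matchgate identities, to recover a gate
from a few entries after each operation. Another line of work starts from
fermionic operators over $\mathbb C$. Knill \cite{kni01} identified the
closure of the circuits of two-bit gates with the closure of a Lie group,
whose elements he wrote as products of $O(k^3)$ gates; see also
\cite{jms13}.

In the present paper we prove both theorems of Li and Xia directly from
the definition of a character. We write the character as a product of
first-order operators applied to an exponential, and we show that such
operators preserve a simple normal form. Grouping the terms of the normal
form factors the matrix, and both theorems are read off from the factors.
We need neither the matchgate identities nor Valiant's theorem that
character matrices are closed under products. There is no induction on
the number of bits, and no entries have to be protected.

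The tools are classical. Anticommuting generating functions were applied
to matchgates by Bravyi \cite{bra09}. Our normal form is a version of the
normal form of a pure spinor \cite{che54}, and products of first-order
operators are studied in the theory of Lipschitz monoids \cite{hel05}.
The factorization has the shape of the Balian--Br\'ezin decomposition
\cite{bb69}, extended to linear terms in \cite{sjr23}, and its factors
correspond to the flips, bars and slashes of \cite{xia16}. The routing in
Section~\ref{sec:univ} is the idea of a fermionic swap network
\cite{kiv18}. Our contribution is the short passage from Valiant's
definition to this factorization. No result of these papers is assumed.

Section~\ref{sec:def} gives the definitions, and Section~\ref{sec:res}
states the results. We prove the group property in
Section~\ref{sec:group} and universality in Section~\ref{sec:univ}.

\section{Definitions}\label{sec:def}

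All weights and matrices are over an arbitrary field.

\subsection{Graphs and Pfaffians}

Let $G$ be a graph on $V=\{1,\dots,n\}$ with edge weights $w(u,v)$,
$u<v$. Two edges $ab$ and $cd$ \emph{overlap} if $a<c<b<d$. For
$R\subseteq V$, the \emph{Pfaffian} $\Pf(R)$ is the sum, over the perfect
matchings of the subgraph induced on $R$, of the product of the weights,
with a factor $-1$ for each overlapping pair. Thus $\Pf(\emptyset)=1$, and
$\Pf(R)=0$ if $|R|$ is odd.

\subsection{Matchgates}

A \emph{$k$-bit matchgate} $\Gamma$ is such a graph in which the first $k$
nodes are \emph{inputs} and the last $k$ are \emph{outputs}. These $2k$
nodes are \emph{external}. The others are \emph{internal}, and some of
them are declared \emph{omittable}. Let $Z$ be a set of external nodes.
Call $R\subseteq V\setminus Z$ \emph{admissible for $Z$} if every node
outside $R\cup Z$ is omittable. The \emph{character} is
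\[
\chi(\Gamma,Z)=\mu(\Gamma,Z)\sum_{R\text{ admissible for }Z}\Pf(R).
\]
The \emph{modifier} $\mu(\Gamma,Z)$ has a factor $-1$ for each overlap of a
matching edge with an external edge at a node $v\in Z$. The external edge
at $v$ overlaps the matching edges $ab$ with $a<v<b$, and their number has
the parity of $|\{u\in R:u<v\}|$. So for every admissible $R$ of even size,
\begin{equation}\label{eq:mu}
\mu(\Gamma,Z)=(-1)^{|\{(u,v)\in R\times Z\,:\,u<v\}|}.
\end{equation}

We identify subsets of $\{1,\dots,k\}$ with strings of $k$ bits. The
\emph{character matrix} of $\Gamma$ has $(I,J)$ entry
$\chi(\Gamma,I\cup\{n+1-j:j\in J\})$. A gate or matrix is \emph{even}
(\emph{odd}) if all its nonzero entries have $|I|+|J|$ even (odd).

\subsection{Matchcircuits}

A \emph{matchcircuit} is a sequence of matchgates applied to a row of
bits, each of which is
\begin{enumerate}
\item a gate with diagonal character matrix, on any bits,
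\item an even gate on consecutive bits,
\item an odd gate on consecutive bits, or
\item any gate on an initial segment of the bits.
\end{enumerate}
The gates are wired as in \cite{val02}, with weight $-1$ on the wires
above an odd gate. By Valiant's matchcircuit theorem \cite{val02,cc06},
the character matrix of the circuit is the product of the matrices of its
gates, each extended by the identity on the other bits. We use this only
to read a product of matrices as a circuit. A circuit has \emph{level $k$}
if its gates have at most $k$ bits.

\subsection{Anticommuting variables}

Consider the exterior algebra on $x_1,\dots,x_n$, where $x_v^2=0$ and
$x_ux_v=-x_vx_u$. Write $x_S$ and $\bar x_S$ for the product of the $x_v$,
$v\in S$, in increasing and in decreasing order. An element also denotes
the operator of left multiplication by it. Define
$\partial_v(h_0+x_vh_1)=h_1$ for $h_0,h_1$ free of $x_v$. Then
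$\partial_v^2=0$ and $x_v\partial_v+\partial_vx_v=1$, and two of the
operators $x_v,\partial_v$ anticommute if their indices differ.

An \emph{affine operator} is one of the form $a+m+\delta$, where $a$ is a
scalar, $m$ is a linear form in the $x_v$, and $\delta$ is a linear
combination of the $\partial_v$. An example is the \emph{flip}
$\varphi_v=x_v+\partial_v$, which acts by
\begin{equation}\label{eq:flip}
\varphi_vx_S=(-1)^{|\{u\in S\,:\,u<v\}|}\,x_{S\triangle\{v\}}.
\end{equation}
Distinct flips anticommute, and $\varphi_v^2=1$. Let $\varphi_Z$ be the
product of the $\varphi_v$, $v\in Z$, in increasing order.

For a quadratic element $q=\sum_{u<v}q_{uv}x_ux_v$, put
$e^q=\prod_{u<v}(1+q_{uv}x_ux_v)$. This element is central. For linear
forms $r,s$ and $\delta$ as above,
\[
e^{q+q'}=e^qe^{q'},\qquad e^{rs}=1+rs,\qquad \delta e^q=(\delta q)e^q,
\]
and $q\mapsto e^q$ commutes with linear substitutions. These are the usual
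rules for the exponential series in characteristic $0$. As polynomial
identities with integer coefficients, they hold over every field.

A \emph{Gaussian} is an element $g=c(1+\ell)e^q$ with $c$ a scalar
(possibly $0$), $\ell$ linear and $q$ quadratic. A \emph{flipped Gaussian}
is an element $\varphi_Zg$.

\subsection{Kernels}

A $2^k\times2^k$ matrix $A$ acts on the exterior algebra on
$x_1,\dots,x_k$ by $Ax_J=\sum_IA_{I,J}x_I$, and we identify operators with
their matrices. Two kinds of operator will occur often.
\begin{itemize}
\item $D_i(a,b)$ and $N_i$ apply $\diag(a,b)$ and
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ to bit $i$.
\item For a $k\times k$ matrix $B$, the operator $\Lambda(B)$ is the
substitution $x_j\mapsto\sum_iB_{ij}x_i$. Clearly
$\Lambda(BB')=\Lambda(B)\Lambda(B')$. A diagonal $B$ gives
$\prod_iD_i(1,B_{ii})$, and the substitution $x_i\mapsto x_i+wx_j$
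($j\ne i$) is $1+wx_j\partial_i$.
\end{itemize}

Order $2k$ anticommuting variables as $x_1,\dots,x_k,y_k,\dots,y_1$. The
\emph{kernel} of $A$ is
\[
K(A)=\sum_{I,J}A_{I,J}\,x_I\bar y_J=\sum_J(Ax_J)\,\bar y_J .
\]
It determines $A$. For $1\le i\le k$ we have
\begin{equation}\label{eq:rules}
K(x_iA)=x_iK(A),\quad K(\partial_iA)=\partial_iK(A),\quad
K(A\partial_i)=K(A)\,y_i .
\end{equation}
The first two are immediate. For the third, index the nonzero terms of
$K(A\partial_i)$ by $J\cup\{i\}$ with $i\notin J$. Ordering
$x_{J\cup\{i\}}$ as $x_ix_J$ and $\bar y_{J\cup\{i\}}$ as $\bar y_Jy_i$
costs the same sign, so the term is $(Ax_J)\bar y_Jy_i$. Also, expanding
$\prod_j\bigl(1+(\Lambda(B)x_j)\,y_j\bigr)$ gives
\begin{equation}\label{eq:subst}
K(\Lambda(B))=e^{\sum_{i,j}B_{ij}x_iy_j}.
\end{equation}
If $A$ is the character matrix of $\Gamma$ and we put $y_j=x_{n+1-j}$, then
$K(A)=\sum_Z\chi(\Gamma,Z)\,x_Z$.

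\section{The results and outline of the proofs}\label{sec:res}

\begin{thm}\label{thm:group}
Let $k\ge1$. The character matrices of $k$-bit matchgates are exactly the
products of affine operators in $x_1,\dots,x_k,\partial_1,\dots,\partial_k$.
The nonsingular ones form a group under multiplication.
\end{thm}

The second statement follows from the first because the inverse of an
affine operator is affine. The first takes three lemmas. Affine operators
preserve flipped Gaussians (Lemma~\ref{lem:closed}). Hence the kernels of
character matrices are exactly the flipped Gaussians
(Lemma~\ref{lem:kernel}). Sorting the terms of a Gaussian into those in
$x$ only, those in both $x$ and $y$, and those in $y$ only then factors
the matrix (Lemma~\ref{lem:factor}).

\begin{thm}\label{thm:univ}
Let $k>2$.
\begin{enumerate}
\item Every level $k$ matchcircuit has the same character matrix as a
level $2$ matchcircuit on the same bits.
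\item Each gate on at most $k$ bits is replaced by $O(k^2)$ gates on one
bit or two adjacent bits, and the new circuit is computable in polynomial
time.
\end{enumerate}
\end{thm}

Time is counted in field operations; over $\mathbb Q$ the bound also holds
for bit operations. Each factor in Lemma~\ref{lem:factor} breaks into
operators involving one or two indices, so the only remaining task for
Theorem~\ref{thm:univ} is to make these indices adjacent.

\section{The group property of character matrices}\label{sec:group}

\subsection{Flipped Gaussians}

\begin{lem}\label{lem:closed}
An affine operator maps flipped Gaussians to flipped Gaussians.
\end{lem}

\begin{proof}
The claim is clear for a flip. Conjugation by $\varphi_v$ exchanges $x_v$
with $\partial_v$ and negates the other $x_u$ and $\partial_u$, so it
preserves affine operators. It therefore suffices to apply
$\gamma=a+m+\delta$ to $g=(1+\ell)e^q$. The product rule gives
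\[
\gamma g=\bigl(d+r(1+\ell)\bigr)e^q,\qquad
d=a+\delta\ell,\quad r=a\ell+m+\delta q,
\]
where $d$ is a scalar and $r$ is linear. If $d\ne0$, this is the Gaussian
$d(1+r/d)\,e^{q+r\ell/d}$.

If $d=0$, then $\gamma g=rg$, and we may assume $r\neq0$. Write
$r=b(x_v-s)$ with $b\ne0$ and $s$ free of $x_v$. Substituting $s$ for $x_v$
in $g$ gives a Gaussian $g'$ free of $x_v$. Since $g-g'$ is a multiple of
$r$ and $r^2=0$, we have $rg=rg'$. Thus
\[
\varphi_v\gamma g=b\,\varphi_v(x_vg'-sg')=b(1-x_vs)g'=b\,e^{-x_vs}g'
\]
is a Gaussian.
\end{proof}

\begin{lem}\label{lem:kernel}
A matrix is a character matrix if and only if its kernel is a flipped
Gaussian.
\end{lem}

\begin{proof}
Given a matchgate $\Gamma$ with character matrix $A$, put
$Q=\sum_{u<v}w(u,v)\,x_vx_u$. By the definition of the Pfaffian,
$e^Q=\sum_R\Pf(R)\,\bar x_R$. Assign an operator to each node:
\[
\gamma_v=\begin{cases}
\varphi_v&\text{if $v$ is external},\\
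\partial_v(1+x_v)&\text{if $v$ is omittable},\\
\partial_v&\text{otherwise}.
\end{cases}
\]
We claim that
\begin{equation}\label{eq:word}
K(A)=\gamma_1\gamma_2\cdots\gamma_n\,e^Q .
\end{equation}
Apply $\gamma_n,\gamma_{n-1},\dots$ in turn to $\bar x_R$, and let $Z$ be
the set of external nodes outside $R$. When $v$ is reached, the monomial,
if not yet killed, is $\pm x_{Z\cap(v,n]}\,\bar x_{R\cap[1,v]}$. If
$v\in R$, then $\gamma_v$ removes $x_v$ with sign $(-1)^{|Z\cap(v,n]|}$. If
$v\notin R$, then in the three cases $\gamma_v$ puts $x_v$ in front, does
nothing, or gives $0$. By \eqref{eq:mu}, the result for even $|R|$ is
$\mu(\Gamma,Z)x_Z$ if $R$ is admissible for $Z$, and $0$ if not. This
proves \eqref{eq:word}.

By \eqref{eq:word} and Lemma~\ref{lem:closed}, $K(A)=\varphi_Zg$ for some
$Z\subseteq V$ and some Gaussian $g$ in all $n$ variables. If $A\ne0$, then
$g$ has a nonzero constant term, so $x_Z$ occurs in $K(A)$. Hence $Z$
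consists of external nodes, and $g=\pm\varphi_ZK(A)$ involves only external
variables, as required.

Conversely, let $\varphi_Z\,c(1+\ell)e^q$ be given in the external
variables. Create internal nodes $a,b,t$, and an internal node $v'$ for
each external $v\notin Z$. Only $t$ is omittable. Obtain $\ell',q'$ from
$\ell,q$ by renaming $x_v$ as $x_{v'}$ for $v\notin Z$, and choose the edge
weights so that
\[
Q=q'+x_t\ell'+c\,x_ax_b+\sum_{v\notin Z}x_{v'}x_v .
\]
Reordering the operators in \eqref{eq:word} gives
\[
\gamma_1\cdots\gamma_n=\pm\,\varphi_Z
\Bigl(\prod_{v\notin Z}\varphi_v\partial_{v'}\Bigr)
\partial_b\partial_a\,(\partial_tx_t\pm\partial_t).
\]
Apply this to $e^Q$. The last factor turns $1+x_t\ell'$ into $1\pm\ell'$,
and $\partial_b\partial_a$ turns $1+c\,x_ax_b$ into $c$. Each
$\varphi_v\partial_{v'}$ undoes one renaming: for $h_0,h_1$ free of $x_v$
and $x_{v'}$,
\[
\varphi_v\partial_{v'}(1+x_{v'}x_v)(h_0+x_{v'}h_1)
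=\varphi_v(h_1+x_vh_0)=h_0+x_vh_1 .
\]
So the kernel is $\pm\varphi_Z\,c(1\pm\ell)e^q$. The two signs do not
depend on the weights, and we absorb them into $c$ and $\ell$.
\end{proof}

\subsection{The factorization lemma}

\begin{lem}\label{lem:factor}
Every $k$-bit character matrix can be written as
\begin{equation}\label{eq:factor}
A=H\,C\,\Lambda(B)\,C'\,H',
\end{equation}
where $H$ and $H'$ are products of $O(k)$ operators $D_i(a,b)$ and $N_i$,
$B$ is a $k\times k$ matrix, and
\begin{align*}
C&=c\,(1+a_1x_1)\cdots(1+a_kx_k)\prod_{i<j}(1+b_{ij}x_ix_j),\\
C'&=(1+a'_k\partial_k)\cdots(1+a'_1\partial_1)
\prod_{i<j}(1+b'_{ij}\partial_i\partial_j).
\end{align*}
If $A$ is even or odd, all $a_i$ and $a_i'$ are $0$. If $A$ is diagonal, it
is a tensor product of one-bit diagonal matrices.
\end{lem}

\begin{proof}
We may assume $A\ne0$. Write $K(A)=\varphi_Zg$ with $g=c(1+\ell)e^q$, and
let $A_0$ be the matrix with kernel $g$. By \eqref{eq:flip}, a flip
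complements one bit of the row or column index and applies $\diag(1,-1)$
to some of the other bits. Hence $A=HA_0H'$, where $H$ and $H'$ have the
stated form and complement exactly the bits in $Z$.

Repeated use of $1+r+s=(1+r)(1+s)e^{-rs}$, for linear $r$ and $s$, gives
\[
g=c\,(1+a_1x_1)\cdots(1+a_kx_k)\,(1+a'_ky_k)\cdots(1+a'_1y_1)\,e^{\tilde q},
\]
where the $a_i$ and $a'_i$ are the coefficients of $\ell$. Split
\[
\tilde q=\sum_{i<j}b_{ij}x_ix_j+\sum_{i,j}B_{ij}x_iy_j+\sum_{i<j}b'_{ij}y_iy_j .
\]
Exponentials are central, so \eqref{eq:rules} and \eqref{eq:subst} give
$A_0=C\Lambda(B)C'$.

If $A$ is even or odd, all monomials of $g$ have the same degree parity.
Since $c\ne0$, this forces $\ell=0$.

Suppose $A$ is diagonal. As $x_Z$ occurs in $K(A)$, the set $Z$ selects the
same bits of the row and the column. Then $A_0$ is diagonal too, so
$\ell=0$ and $q=\sum_iB_{ii}x_iy_i$. Thus $A_0=c\prod_iD_i(1,B_{ii})$. The
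diagonal matrix $A=HA_0H'$ is therefore a tensor product of one-bit
matrices, each of them diagonal.
\end{proof}

\subsection{Proof of Theorem \ref{thm:group}}

\begin{proof}
Let $W$ be a product of affine operators. By \eqref{eq:rules} and
\eqref{eq:subst}, $K(W)=We^{\sum_ix_iy_i}$. So $W$ is a character matrix by
Lemmas \ref{lem:closed} and~\ref{lem:kernel}.

For the converse, consider \eqref{eq:factor}. By Gaussian elimination, $B$
is a product of row additions and a diagonal matrix. So $A$ is a product of
affine operators and of operators $D_i(a,b)$, $N_i$ and $1+\xi\eta$, where
$\xi$ and $\eta$ are multiples of an $x$ or a $\partial$ with different
indices. These are products of affine operators as well:
\begin{align*}
D_i(a,b)&=(a\partial_i+bx_i)\,\varphi_i,\\
N_i&=D_1(1,-1)\cdots D_{i-1}(1,-1)\,\varphi_i,\\
1+\xi\eta&=(1+\xi)(1+\eta)(1-\xi-\eta).
\end{align*}
This proves the first statement. In particular, the character matrices
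contain the identity and are closed under products.

If $A$ is nonsingular, so is each of its affine factors $a+m+\delta$. We
have
\[
(a+m+\delta)(a-m-\delta)=a^2-\delta(m).
\]
The right side is a scalar. It is nonzero, since the first factor on the
left is invertible and the second is nonzero. Hence $(a+m+\delta)^{-1}$ is
affine, and $A^{-1}$ is a product of affine operators.
\end{proof}

\section{Universality of level 2 matchgates}\label{sec:univ}

Let $\sigma_i$ be the substitution exchanging $x_i$ and $x_{i+1}$. In this
section each of the letters $\xi,\eta$ stands for $x$ or for $\partial$. We
use three types of \emph{elementary gate}:
\begin{itemize}
\item[(a)] $D_i(a,b)$ and $N_i$;
\item[(b)] $1+w\xi_1$;
\item[(c)] $1+w\xi_i\eta_{i+1}$ and $\sigma_i$.
\end{itemize}
The operator $\xi_i$ acts on bit $i$ and applies $\diag(1,-1)$ to every
earlier bit. These signs are absent from $\xi_1$, and in $\xi_i\eta_{i+1}$
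they cancel on the bits before $i$. The operator $\sigma_i$ swaps bits $i$
and $i+1$, with sign $-1$ if both are $1$. So every elementary gate is a
matrix on one bit or two adjacent bits, extended by the identity. That
small matrix is given by the same formula with $i=1$, and is a character
matrix by Theorem~\ref{thm:group} and its proof. Gates of types (a) and (c)
are even or odd, and so are allowed at any position in a matchcircuit.
Type (b) is allowed on the first bit.

\begin{lem}\label{lem:route}
A $k$-bit character matrix is a product of $O(k^2)$ elementary gates. If it
is even or odd, type (b) is not needed.
\end{lem}

\begin{proof}
Conjugation by $\sigma_i$ exchanges the indices $i$ and $i+1$. Hence
$1+w\xi_j$ is a gate of type (b) conjugated by $j-1$ swaps. Next consider a
\emph{fan}
\[
\Phi_i(w_{i+1},\dots,w_k)=\prod_{j>i}(1+w_j\xi_i\eta_j),\qquad \Phi_k=1.
\]
It is a product of $3(k-i)$ gates of type (c), because
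\[
\Phi_i(w_{i+1},\dots,w_k)=(1+w_{i+1}\xi_i\eta_{i+1})\,
\sigma_i\,\Phi_{i+1}(w_{i+2},\dots,w_k)\,\sigma_i .
\]

Now take the factors of \eqref{eq:factor}. The operators $H$, $H'$ and the
scalar $c$ cost $O(k)$ gates of type (a). What remains of $C$ and $C'$ is
$2(k-1)$ fans and $2k$ factors $1+w\xi_j$, and the latter are absent if $A$
is even or odd.

Gaussian elimination with full pivoting gives $B=PLDUP'$. Here $P,P'$ are
permutation matrices, $L,U$ are unit lower and upper triangular, and $D$ is
diagonal and possibly singular. Each of $\Lambda(P)$ and $\Lambda(P')$ is a
product of at most $\binom k2$ swaps $\sigma_i$, and $\Lambda(D)$ is a
product of $k$ gates of type (a). Finally, splitting $L$ by columns and $U$
by rows gives $2(k-1)$ more fans:
\[
\Lambda(L)=\prod_{i=1,\dots,k-1}\ \prod_{j>i}(1-L_{ji}\,\partial_ix_j),\qquad
\Lambda(U)=\prod_{i=k-1,\dots,1}\ \prod_{j>i}(1+U_{ij}\,x_i\partial_j).
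\]
The total is $O(k^2)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:univ}}

\begin{proof}
For (1), replace the gates one at a time. A diagonal gate becomes one-bit
diagonal gates on the same bits, by Lemma~\ref{lem:factor}. An even or odd
gate on consecutive bits becomes gates of types (a) and (c), by
Lemma~\ref{lem:route}. A gate on an initial segment may also need type (b),
but only on the first bit of the circuit. In every case the new gates are
allowed where they stand, and the product of the extended matrices is
unchanged.

For (2), the count is Lemma~\ref{lem:route}. For a gate with $n$ nodes,
evaluate \eqref{eq:word} from right to left, storing only $(Z,c,\ell,q)$.
There are at most $2n$ affine operators, and the proof of
Lemma~\ref{lem:closed} applies each in $O(n^2)$ field operations. Lemmas
\ref{lem:factor} and~\ref{lem:route} take $O(k^3)$ more. The graph of each
elementary gate has bounded size and is given by Lemma~\ref{lem:kernel}.

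Over $\mathbb Q$, the coefficients of $c$, $c\ell$ and $cq$ are, up to
sign, coefficients of the current partial product in \eqref{eq:word}. They
are thus signed sums of at most $2^n$ Pfaffians $\Pf(R)$, and have
polynomial length. The numbers in the elimination on $B$ are ratios of its
minors, and also have polynomial length.
\end{proof}

\begin{rem}
Over an infinite field, the order $k^2$ is optimal for circuits on $k$ bits.
The character matrix $\Lambda(B)$ contains all $k^2$ entries of $B$, while
$s$ gates of level $2$ have at most $16s$ entries. For each of the finitely
many layouts with $16s<k^2$, the matrices $B$ that can be realized satisfy
a nonzero polynomial equation. Some $B$ satisfies none of these equations.
\end{rem}

\end{document}
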